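\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\wB}{\widetilde B}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathbin{\nabla}}
\newcommand{\ex}{\mathrm{ex}}

\title[Acyclic cluster algebras in type A]
{Universality of type A for the monoidal categorification of acyclic cluster algebras}
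\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every acyclic quiver is a full subquiver of a seed of the cluster algebra of a Grassmannian $\Gr(4,n)$, with $n$ linear in the size of the quiver. We then show that this embedding is compatible with the monoidal categorification by Khovanov-Lauda-Rouquier algebras. As a consequence, let $\g$ be any symmetric Kac-Moody algebra, and let $w$ be a Weyl group element such that $A_q(\n(w))$ has an acyclic seed. Then the whole multiplication table of the upper global basis of $A_q(\n(w))$, with its powers of $q$, occurs inside that of the quantum matrices with four rows.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper shows that a single family of monoidal categories of type $A$, the one attached to the Grassmannians $\Gr(4,n)$, contains a monoidal categorification of every acyclic skew-symmetric cluster algebra.

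Cluster algebras were introduced by Fomin and Zelevinsky (\cite{FZ02}), in part to describe how elements of the upper global basis multiply. Berenstein and Zelevinsky had expected that the product of two $q$-commuting basis elements is again a basis element up to a power of $q$ (\cite{BZ93}). Leclerc disproved this by finding \emph{imaginary} elements, whose squares are not in the basis (\cite{L03}). His examples already occur in type $A_5$.

Let $\g$ be a symmetric Kac-Moody algebra and $w$ an element of its Weyl group. Gei\ss, Leclerc and Schr\"oer gave the unipotent quantum coordinate ring $A_q(\n(w))$ a quantum cluster algebra structure (\cite{GLS}). Kang, Kashiwara, Kim and Oh proved that a category $\C_w$ of modules over the Khovanov-Lauda-Rouquier algebra (KLR algebra) is a monoidal categorification of it (\cite{KKKO18}), in a graded form of the notion of Hernandez and Leclerc (\cite{HL10}). Thus the cluster monomials are classes of real simple modules, and the structure constants of the upper global basis are the graded composition multiplicities of convolution products.

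The part of the basis which lies outside the cluster monomials is much less understood. If $w=c^2$ is the square of a Coxeter element, it is governed by an arbitrary acyclic quiver, in general a wild one (\cite{KQ14}). Type $A$, on the other hand, is the setting of affine Hecke algebras and of $p$-adic general linear groups, and one may hope that it is simpler. We show that none of the acyclic complexity is absent there.

Let $w_m$ be the Grassmannian permutation of type $A_{m+4}$ whose Young diagram is the rectangle $4\times(m+1)$. The algebra $A_q(\n(w_m))$ is the algebra of quantum $4\times(m+1)$ matrices, and its exchange quiver is that of $\Gr(4,m+5)$ (\cite{Sc06}). Our first result is combinatorial.

\begin{mainone}[Theorem \ref{th:embed}]
Let $Q$ be an acyclic quiver with $r$ vertices and $s$ arrows, and without isolated vertices. If $m\ge 6s+r+3$, then $Q$ is a full subquiver of the exchangeable part of a seed of $A_q(\n(w_m))$.
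\end{mainone}

Every acyclic quiver is a full subquiver of one without isolated vertices, so this hypothesis affects only the bound. The point of the theorem is that the number of rows stays equal to four. The initial quiver is a planar strip of bounded width, whereas $Q$ may be arbitrarily far from planar. The proof finds in the strip the quiver of a triangulated surface of genus $s$, together with some extra arrows along the boundary. The extra arrows are used to form the vertices of $Q$, and the handles are used to route its arrows.

Our second result lifts this embedding to simple modules.

\begin{maintwo}[Theorem \ref{th:main}]
Assume that $A_q(\n(w))$ has a seed whose exchangeable part is acyclic. Then for all large $m$ there is a monoidal abelian subcategory $\mathcal D$ of $\C_{w_m}$ with the following properties.
\begin{enumerate}
\item[(i)] Up to frozen factors, the simple modules of $\C_w$ are in bijection with those of $\mathcal D$.
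\item[(ii)] If $M,N$ correspond to $M',N'$, then the composition factors of $M\circ N$ correspond to those of $M'\circ N'$. Their graded multiplicities agree up to a common power of $q$.
\end{enumerate}
\end{maintwo}

Here $M$ and $N$ are arbitrary simple modules, real or imaginary. The theorem applies to $w=c^2$ for every indecomposable symmetric Kac-Moody algebra of infinite type.

The closest earlier result to Main Theorem 1 is due to Fomin, Igusa and Lee (\cite{FIL21}). They proved that every quiver is a full subquiver of a quiver mutation equivalent to a plabic quiver, and the idea of producing crossings by mutation is taken from their work. Their plabic graphs are not required to be reduced, and their statement is false for Grassmannians (Remark \ref{rem:limits}). The passage to simple modules follows known lines. It rests on the ideas of triangular bases (\cite{BZ14,Qin17}), on Qin's principle that such bases do not depend on the coefficients, and on the $g$-vectors of simple modules introduced by Kashiwara and Kim (\cite{KK19}). We derive the form that we need directly from \cite{KKKO18}.

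We should say what is not proved. The main question left open by \cite{KKKO18} is whether every real simple module in $\C_w$ is a cluster monomial. Sakamoto has recently treated the acyclic case (\cite{Sak26}), and the present paper does not settle the general case. Our universality theorem also covers only those $w$ which have an acyclic seed.

The paper is organized as follows. In Section 1, we collect the facts on KLR algebras that we use. In Section 2, we discuss reductions of quivers and triangulated surfaces. In Section 3, we prove Main Theorem 1. In Section 4, we study the simple modules attached to an acyclic subquiver of a seed. In Section 5, we prove Main Theorem 2.

\section{KLR algebras and monoidal categorification}

\subsection{Convolution products and R-matrices}

Let $R$ be a symmetric KLR algebra over a field of characteristic $0$. All modules are graded and finite-dimensional. We write $\circ$ for the convolution product, $q$ for the grading shift, and $\Lambda(M,N)$ for the degree of the R-matrix $M\circ N\to N\circ M$.

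A simple module $L$ is \emph{real} if $L\circ L$ is simple. It \emph{commutes} with a simple module $N$ if $L\circ N$ is simple. Every simple module has a unique self-dual grading shift.

\begin{prop}\label{prop:facts}
Let $L$, $M$, $N$ be simple modules, and assume that $L$ is real.
\begin{enumerate}
\item[(i)] The module $L\circ N$ has a simple head $L\hd N$. Up to grading shift, this head occurs exactly once as a composition factor, and it determines $N$.
\item[(ii)] We have $\Lambda(L,M\circ N)=\Lambda(L,M)+\Lambda(L,N)$, and $\Lambda(L,S)\le\Lambda(L,M)+\Lambda(L,N)$ for every composition factor $S$ of $M\circ N$. If $L$ commutes with $M$ and $N$, then it commutes with every such $S$.
\item[(iii)] If $M$ is real and commutes with $L$, then
$\Lambda(L,M\hd N)=\Lambda(L,M)+\Lambda(L,N)$.
\item[(iv)] If $L\hd N\simeq q^cH$ with $H$ self-dual, then
$[L\circ N]=q^c[H]+\sum_kq^{c_k}[S_k]$ with self-dual simple modules $S_k$ and $c_k>c$.
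\end{enumerate}
\end{prop}

For (i), see \cite[Theorems 2.2.4 and 4.1.1]{KKKO18} and \cite[Corollary 3.7]{KKKO15}. Statements (ii) and (iii) are \cite[Lemma 3.1.5, Propositions 3.2.10 and 3.2.13]{KKKO18}. Statement (iv) is due to McNamara; see \cite[Theorem 4.2.1]{KKKO18}.

Set $v=q^{1/2}$. For a module $M$ of weight $\beta$, we set $\{M\}=q^{-(\beta,\beta)/4}[M]$. If $N$ has weight $\gamma$, then
\[
\{M\}\{N\}=v^{(\beta,\gamma)}\{M\circ N\},\qquad
(M\circ N)^*\simeq q^{(\beta,\gamma)}N^*\circ M^* .
\]
Hence $v\mapsto v^{-1}$, $\{M\}\mapsto\{M^*\}$ defines a ring anti-involution, which we call the \emph{bar involution}.

\subsection{Quantum monoidal seeds}\label{ss:seeds}

Let $w=s_{i_1}\cdots s_{i_\ell}$ be a reduced expression, and set $K=\{1,\dots,\ell\}$. For $k\in K$, let $k_+$ be the smallest index $t>k$ with $i_t=i_k$, or $\ell+1$ if there is none. Set $K_\ex=\{k\mid k_+\le\ell\}$. The initial quiver of $A_q(\n(w))$ has the following arrows (\cite[\S 11.1]{KKKO18}):
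\begin{equation}\label{eq:GLS}
\begin{cases}
|a_{i_k,i_t}|\text{ arrows }k\to t&\text{if }k<t<k_+<t_+,\\
\text{one arrow }k_+\to k&\text{if }k\in K_\ex .
\end{cases}
\end{equation}
Here $(a_{ij})$ is the Cartan matrix. The entry $b_{ij}$ of an exchange matrix is the number of arrows $i\to j$ minus the number of arrows $j\to i$. The \emph{exchangeable part} of a seed is its full subquiver on $K_\ex$.

\begin{theorem}[{\cite[Corollary 7.1.4 and \S 11.2]{KKKO18}}]\label{th:KKKO}
The ring $\Z[v^{\pm1}]\otimes K(\C_w)$ is the quantum cluster algebra with this initial quiver. Each of its quantum seeds $(\{X_i\}_{i\in K},(\lambda_{ij}),\wB)$ comes from a commuting family $\{M_i\}_{i\in K}$ of self-dual real simple modules, in the sense that
\[
X_i=\{M_i\},\qquad\lambda_{ij}=-\Lambda(M_i,M_j),\qquad
\sum_{k\in K}\lambda_{ik}b_{kj}=2\delta_{ij}\quad(i\in K,\ j\in K_\ex).
\]
\end{theorem}

Fix such a seed. Let $\eps_i$ be the standard basis of $\Z^K$, and let $\lambda$ be the skew-symmetric form with $\lambda(\eps_i,\eps_j)=\lambda_{ij}$. The quantum torus $\T$ has a $\Z[v^{\pm1}]$-basis $\{X^a\}_{a\in\Z^K}$ with
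\[
X^aX^b=v^{\lambda(a,b)}X^{a+b}.
\]
It contains $K(\C_w)$ by the quantum Laurent phenomenon (\cite{BZ05}). The bar involution extends to $\T$ and fixes every $X^a$.

For $a\in\N^K$, we have $X^a=\{M(a)\}$, where $M(a)$ is the self-dual shift of the convolution product of the modules $M_i^{\circ a_i}$. The module $M(a)$ is real simple, and Proposition \ref{prop:facts} (ii) gives
\begin{equation}\label{eq:Lambda}
\Lambda(M_i,M(a))=-\lambda(\eps_i,a).
\end{equation}

\section{Reductions of quivers and triangulated surfaces}

\subsection{Reductions}

All quivers are finite and have no loops or $2$-cycles.

\begin{definition}
A quiver $Q'$ is a \emph{reduction} of a quiver $Q$ if it is obtained from $Q$ by a sequence of mutations and deletions of vertices.
\end{definition}

Deleting a vertex commutes with mutating at any other vertex. Hence all deletions can be postponed to the end, and a reduction of $Q$ is a full subquiver of a quiver mutation equivalent to $Q$.

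Let $Q$ be an acyclic quiver on $\{1,\dots,r\}$ without isolated vertices, and let $d_i\ge1$ be the number of arrows incident to $i$. We define a quiver $\widehat Q$ as follows.
\begin{itemize}
\item For each vertex $i$, it contains an oriented path $t_{i,1}\to\cdots\to t_{i,d_i}$. We label the vertices of this path by the arrows incident to $i$, in any order, and write $t_i(a)$ for the vertex labelled by $a$.
\item For each arrow $a\colon i\to j$, it contains a further vertex $\delta_a$ and two arrows $t_i(a)\to\delta_a\leftarrow t_j(a)$.
\end{itemize}

\begin{lemma}\label{lem:contract}
The quiver $Q$ is a reduction of $\widehat Q$.
\end{lemma}

\begin{proof}
We first shorten the paths. Suppose that the $i$-th path has at least two vertices, and let $t'\to t$ be its last arrow. This is the only arrow into $t$, and all arrows out of $t$ end at sinks $\delta_a$. Mutating at $t$ and deleting $t$ therefore replaces each arrow $t\to\delta_a$ by an arrow $t'\to\delta_a$, and changes nothing else. Repeating this, we reach the quiver $Q_0$ with vertices $i$ and $\delta_a$, and with arrows $i\to\delta_a\leftarrow j$ for each $a\colon i\to j$.

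Number the vertices so that every arrow $a\colon i\to j$ of $Q$ has $i<j$. For $0\le k\le r$, let $Q_k$ be the quiver on $\{1,\dots,r\}$ and some of the $\delta_a$, in which such an arrow contributes
\[
\begin{cases}
i\to j&\text{if }j\le k,\\
j\to i&\text{if }i\le k<j,\\
i\to\delta_a\leftarrow j&\text{if }k<i .
\end{cases}
\]
The vertex $k$ is a source of $Q_{k-1}$, so mutation at $k$ only reverses the arrows at $k$. Afterwards each arrow $i\to k$ of $Q$ has its original direction, and each arrow $a\colon k\to j$ of $Q$ contributes a path $j\to\delta_a\to k$. Mutate at each such $\delta_a$ and delete it. This replaces the path by an arrow $j\to k$. No cancellation occurs, because $j$ is a source.

Thus $Q_k$ is a reduction of $Q_{k-1}$. Since $Q_r=Q$, the lemma follows.
\end{proof}

\subsection{Quivers of triangulations}

By a \emph{marked surface} we mean a compact connected oriented surface $\Sigma$ with nonempty boundary, together with a finite set of boundary points which meets every boundary component. There are no punctures. The marked points cut the boundary into \emph{boundary segments}.

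A \emph{triangulation} $\tau$ is a presentation of $\Sigma$ by glued triangles whose vertices are the marked points. Its edges are the boundary segments and the interior edges, called \emph{arcs}. A triangulation exists whenever there are at least three boundary segments.

The quiver $Q(\tau)$ has all the edges of $\tau$ as vertices. Each triangle whose sides are $x,y,z$, in the cyclic order given by the orientation, contributes the arrows $x\to y\to z\to x$.

\begin{theorem}[{\cite[Propositions 3.8 and 4.8]{FST08}}]\label{th:FST}
Any two triangulations of a marked surface are related by a sequence of flips. If $\tau'$ is the flip of $\tau$ at an arc $x$, then $Q(\tau')=\mu_xQ(\tau)$.
\end{theorem}

In \cite{FST08} only the arcs are vertices. The form above follows by gluing one extra triangle to each boundary segment. This turns all the old edges into arcs and adds no arrow between them.

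\begin{lemma}\label{lem:route}
Let $\Sigma$ be a marked surface of genus at least $s$. Let $t_1,t'_1,\dots,t_s,t'_s$ be distinct boundary segments, and assume that there are at least three other boundary segments. Then there is a triangulation $\tau$ with arcs $\delta_1,\dots,\delta_s$ such that the full subquiver of $Q(\tau)$ on these $3s$ edges is the disjoint union of the quivers $t_a\to\delta_a\leftarrow t'_a$.
\end{lemma}

\begin{proof}
We show by induction on $s$ that there is a triangulation containing $s$ quadrilaterals with disjoint interiors, the $a$-th of which has $t_a$ and $t'_a$ as opposite sides. For $s=0$, any triangulation will do.

Let $s\ge1$. Choose a simple path $\gamma$ from an interior point of $t_s$ to an interior point of $t'_s$ such that $\Sigma\setminus\gamma$ is connected. If the two segments lie on different boundary components, any simple path has this property. Otherwise, we let $\gamma$ pass over a handle.

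Thicken $\gamma$ to a quadrilateral with sides $t_s,\sigma,t'_s,\sigma'$, in this cyclic order, and cut it off. What remains is a marked surface $\Sigma'$ homeomorphic to $\Sigma$ cut along $\gamma$. It is connected, and its genus is at least $s-1$. Its boundary segments are those of $\Sigma$, with $t_s,t'_s$ replaced by $\sigma,\sigma'$.

Apply the induction hypothesis to $\Sigma'$. Divide the new quadrilateral by the diagonal $\delta_s$ which gives the triangles $(\sigma',t_s,\delta_s)$ and $(\sigma,t'_s,\delta_s)$. They contribute $t_s\to\delta_s\leftarrow t'_s$. No other triangle has $t_s$, $t'_s$ or $\delta_s$ as a side, and $\sigma,\sigma'$ are not among the $3s$ chosen edges. This proves the lemma.
\end{proof}

\section{Acyclic quivers in Grassmannian cluster algebras}

\subsection{The initial quiver}

Label the cell $(i,j)$ of the rectangle $1\le i\le4$, $1\le j\le m+1$ by $j-i+4$. Reading the labels row by row gives the reduced expression
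\[
w_m=(s_4\cdots s_{m+4})(s_3\cdots s_{m+3})(s_2\cdots s_{m+2})(s_1\cdots s_{m+1})
\]
in type $A_{m+4}$.

The next cell with the same label as $(i,j)$ is $(i+1,j+1)$. Between these two cells, the only ones with an adjacent label are $(i,j+1)$ and $(i+1,j)$. By \eqref{eq:GLS}, the exchangeable part of the initial seed is therefore the quiver $G_m$ with vertices $(i,j)$ for $1\le i\le3$, $1\le j\le m$, and arrows
\begin{equation}\label{eq:grid}
(i,j)\to(i,j+1),\qquad(i,j)\to(i+1,j),\qquad(i+1,j+1)\to(i,j).
\end{equation}
We write
\[
x_j=(1,j),\qquad p_j=(2,j),\qquad y_j=(3,j).
\]
The arrows of $G_m$ are the arrows $p_j\to p_{j+1}$, together with the arrows of the pairwise arrow-disjoint triangles
\begin{equation}\label{eq:triangles}
x_{j-1}\to x_j\to p_j\to x_{j-1},\qquad
y_j\to y_{j+1}\to p_j\to y_j ,
\end{equation}
and the two arrows $x_1\to p_1$ and $p_m\to y_m$.

\subsection{A surface inside the strip}

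Let $Q$ be an acyclic quiver on $\{1,\dots,r\}$ with $s$ arrows and without isolated vertices. Recall that $\sum_id_i=2s$. Set
\[
j_0=2s+r+2,\qquad m=j_0+4s+1=6s+r+3 .
\]
Choose successive intervals of integers $I_1,\dots,I_r$ with $|I_i|=d_i$, such that $I_1$ starts at $2$ and exactly one integer is skipped between consecutive intervals. Then $I_r$ ends at $j_0-2$. Set
\[
I=I_1\cup\dots\cup I_r,\qquad H=\{j_0,\ j_0+2,\ \dots,\ j_0+4s\}.
\]
Let $G'$ be the full subquiver of $G_m$ on the set
\[
V=\{x_j\mid1\le j\le m\}\cup\{p_j\mid j\in I\cup H\}\cup\{y_j\mid j_0\le j\le m\}.
\]

We build a surface from two polygons.
\begin{itemize}
\item For $2\le j\le m$, take an oriented triangle with sides $(x_{j-1},x_j,p_j)$. Glue consecutive triangles along their common side $x_j$. We obtain a polygon whose sides, in cyclic order, are
\[
x_1,\ x_m,\ p_m,\ p_{m-1},\ \dots,\ p_2 .
\]
\item For $j_0\le j\le m-1$, take an oriented triangle with sides $(y_j,y_{j+1},p'_j)$, and glue these in the same way. We obtain a polygon whose sides, in cyclic order, are
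\[
y_{j_0},\ y_m,\ p'_{m-1},\ \dots,\ p'_{j_0}.
\]
\end{itemize}
Now glue $p_j$ to $p'_j$ for every $j\in H$, compatibly with the orientations. Call the resulting surface $\Sigma$, and its triangulation $\tau_0$. In neither polygon are two glued sides consecutive. Hence all the vertices lie on the boundary, and $\Sigma$ is a marked surface.

\begin{lemma}\label{lem:surface}
\hfill
\begin{enumerate}
\item[(i)] The surface $\Sigma$ has genus $s$.
\item[(ii)] Every arc of $\tau_0$ belongs to $V$, and the edges $p_j$ $(j\in I)$ are boundary segments.
\item[(iii)] The quiver $G'$ is obtained from the full subquiver of $Q(\tau_0)$ on $V$ by adding the arrows $p_j\to p_{j+1}$ for $j,j+1\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Topologically, $\Sigma$ consists of two discs joined by $h=2s+1$ bands, and the bands are attached in the \emph{same} cyclic order on the two discs. Number them by $\Z/h\Z$ in this order.

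Following the boundary, we pass along the first disc from the band $k$ to the band $k+1$. We then cross to the second disc, pass to the band $k+2$, and cross back. Since $h$ is odd, $k\mapsto k+2$ is a single cycle, so the boundary is connected. The Euler characteristic is $2-h=1-2s$. Hence the genus is $s$.

(ii) The arcs are $x_2,\dots,x_{m-1}$, $y_{j_0+1},\dots,y_{m-1}$ and the $p_j$ with $j\in H$. The sides $p_j$ with $j\in I$ are not glued.

(iii) Compare the triangles of $\tau_0$ with \eqref{eq:triangles}. The vertices $p_1$ and $p_m$ are not in $V$. For $j\in I$ we have $j+1<j_0$, so $p_j$ is not adjacent to any vertex of $V$ in the third row. Two consecutive integers belong to $I\cup H$ only if they belong to the same interval $I_i$. This accounts for all the arrows of $G'$.
\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{th:embed}
Let $Q$ be an acyclic quiver with $r$ vertices and $s$ arrows, and without isolated vertices. If $m\ge6s+r+3$, then $Q$ is a reduction of $G_m$. In particular, $Q$ is a full subquiver of the exchangeable part of a seed of $A_q(\n(w_m))$.
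\end{theorem}

\begin{proof}
Since $G_m$ is a full subquiver of $G_{m+1}$, we may assume that $m=6s+r+3$. By Lemma \ref{lem:contract}, it suffices to show that $\widehat Q$ is a reduction of $G'$.

Identify the vertices $p_j$ $(j\in I_i)$, in increasing order, with $t_{i,1},\dots,t_{i,d_i}$. The arrows added in Lemma \ref{lem:surface} (iii) then form exactly the $r$ oriented paths of $\widehat Q$.

The $2s$ boundary segments $p_j$ $(j\in I)$ fall into $s$ pairs $\{t_i(a),t_j(a)\}$, one for each arrow $a\colon i\to j$ of $Q$. There are at least three other boundary segments, for instance $x_1$, $x_m$ and $p_m$. Since $\Sigma$ has genus $s$, Lemma \ref{lem:route} gives a triangulation $\tau$ with arcs $\delta_a$ such that $Q(\tau)$ induces the disjoint union of the quivers $t_i(a)\to\delta_a\leftarrow t_j(a)$.

By Theorem \ref{th:FST}, a sequence of mutations at arcs transforms $Q(\tau_0)$ into $Q(\tau)$. By Lemma \ref{lem:surface} (ii), we may apply the same sequence to $G'$.

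The added arrows join vertices at which we never mutate. For two such vertices $t,t'$, the entry $b_{tt'}$ does not enter the mutation formula for any other pair, and the amount by which it changes does not depend on its value. Hence the result is the full subquiver of $Q(\tau)$ on the corresponding edges, with the same $r$ paths added. Deleting all vertices other than the $t_{i,k}$ and the $\delta_a$ leaves $\widehat Q$.
\end{proof}

\section{Simple modules attached to an acyclic subquiver}

In this section, $\g$ and $w$ are arbitrary. We fix a seed of $\C_w$ as in \S\ref{ss:seeds}, and a subset $J\subset K_\ex$ whose full subquiver $Q$ is acyclic. We identify $J$ with $\{1,\dots,r\}$ in such a way that $b_{ij}\ge0$ for $i>j$ in $J$. We write $B=(b_{ij})_{i,j\in J}$.

\subsection{Pointed elements}

For $g\in\Z^K$, let $\bar g\in\Z^J$ be its restriction to $J$. For $e\in\Z^J$, set $\wB e=\sum_{i\in K,\,j\in J}b_{ij}e_j\eps_i$. Theorem \ref{th:KKKO} gives
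\begin{equation}\label{eq:compat}
\lambda(g,\wB e)=2\,\bar g\cdot e,\qquad\overline{\wB e}=Be .
\end{equation}
In particular, the map $e\mapsto\wB e$ is injective.

\begin{definition}
An element $Z\in\T$ is \emph{pointed at $g$} if
\[
Z=\sum_{e\in\N^J}c_e\,X^{g+\wB e}\quad\text{with }c_0=1 .
\]
The pair $(\bar g,(c_e)_e)$ is called the \emph{type} of $Z$. If $Z$ and $Z'$ are pointed at $g$ and $h$, we set $Z*Z'=v^{-\lambda(g,h)}ZZ'$.
\end{definition}

The operation $*$ is associative, and $Z*Z'$ is pointed at $g+h$. By \eqref{eq:compat}, the coefficient of $X^{g+h+\wB e}$ in $Z*Z'$ is
\begin{equation}\label{eq:type}
\sum_{f+f'=e}v^{\,2\bar g\cdot f'-2\bar h\cdot f+2(Bf)\cdot f'}\,c_f\,c'_{f'} .
\end{equation}
Thus the type of $Z*Z'$ depends only on $Q$ and on the types of $Z$ and $Z'$.

If $Z$ and $Z'$ are bar-invariant and commute up to a power of $v$, then $Z*Z'=Z'*Z$, and this element is bar-invariant. Consequently, a normalized monomial in pointed cluster variables of one seed is the $*$-product of its factors.

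Mutate the seed successively at $1,2,\dots,r$. Let $Y_k$ be the cluster variable created at the $k$-th step.

\begin{lemma}\label{lem:Y}
The element $Y_k$ is pointed at a vector $g_k$ with $\bar g_k=-\eps_k$, and its type depends only on $Q$.
\end{lemma}

\begin{proof}
Let $(b^{(k)}_{ij})$ be the exchange matrix just before the $k$-th mutation, and write $[x]_+=\max(x,0)$. By induction, $k$ is a sink of its full subquiver on $J$, and for $i\in J$ we have
\[
b^{(k)}_{ik}=-b_{ik}\ge0\quad(i<k),\qquad b^{(k)}_{ik}=b_{ik}\ge0\quad(i>k).
\]
Set
\[
u_k=\sum_{i\notin J}[-b^{(k)}_{ik}]_+\,\eps_i,\qquad g_k=-\eps_k+u_k .
\]
For $l<k$ we have $b^{(l)}_{lk}=b_{lk}\le0$. Hence the mutation rule gives
\begin{equation}\label{eq:frozen}
b^{(k)}_{ik}=b_{ik}+\sum_{l<k}b_{lk}\,(u_l)_i\qquad(i\notin J).
\end{equation}

Assume that the lemma holds for $Y_1,\dots,Y_{k-1}$. The exchange relation reads $Y_k=X^{g_k}+W$, where
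\begin{align*}
W&=X^a*Y_1^{*(-b_{1k})}*\cdots*Y_{k-1}^{*(-b_{k-1,k})},\\
a&=-\eps_k+\sum_{i\in J,\ i>k}b_{ik}\,\eps_i+\sum_{i\notin J}[b^{(k)}_{ik}]_+\,\eps_i .
\end{align*}
The element $W$ is pointed at $a-\sum_{l<k}b_{lk}g_l$. By \eqref{eq:frozen} and the identity $[x]_+=x+[-x]_+$, this vector equals $g_k+\wB\eps_k$. The type of $W$ depends only on $Q$ by \eqref{eq:type}. The assertion follows.
\end{proof}

\subsection{The category $\C_J$}

\begin{definition}
Let $\C_J$ be the smallest full subcategory of $\C_w$ which is stable under subquotients, extensions, grading shifts and convolution products, and which contains the modules of all the seeds obtained by mutations in $J$. The modules $M(c)$ with $c\in\N^{K\setminus J}$ are called \emph{frozen} in $\C_J$.
\end{definition}

Every simple module of $\C_J$ is a composition factor of a convolution product of these generators. Each $M_i$ with $i\notin J$ commutes with all the generators. By Proposition \ref{prop:facts} (ii), it commutes with every simple module of $\C_J$.

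\begin{prop}\label{prop:pointed}
Let $L$ be a self-dual simple module in $\C_J$.
\begin{enumerate}
\item[(i)] The element $\{L\}$ is pointed at a vector $g(L)\in\Z^K$, and $\Lambda(M_i,L)=-\lambda(\eps_i,g(L))$ for all $i\in K$.
\item[(ii)] The vector $g(L)$ determines $L$.
\item[(iii)] For $a\in\N^K$, the self-dual shift $S$ of $M(a)\hd L$ satisfies $g(S)=a+g(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be any module in $\C_w$, and write $\{N\}=\sum_{a\in A}c_aX^a$ with all $c_a\ne0$. If all the entries of $b\in\N^K$ are large, then $X^b\{N\}$ is a combination of the classes $\{M(a+b)\}$ for $a\in A$. These modules are therefore the composition factors of $M(b)\circ N$, and $c_a$ is the graded multiplicity of $M(a+b)$ up to a power of $v$. In particular $c_a\in\N[v^{\pm1}]$. It follows that every exponent of a composition factor of $N$ is an exponent of $N$.

Grade $\T$ by the group $\Z^K/\wB\Z^J$. The condition that the cluster variables have degrees $\deg_i$ with $\sum_ib_{ik}\deg_i=0$ for all $k\in J$ holds in the given seed, and it is preserved by mutations in $J$. Hence the classes of the generators of $\C_J$ are homogeneous. By the previous paragraph, so is $\{L\}$.

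(i) Take $N=L$ above. The head of $M(b)\circ L$ is a shift of $M(b+g)$ for some $g\in A$. By Proposition \ref{prop:facts} (i), $c_g$ is a power of $v$. It is bar-invariant, so $c_g=1$.

Proposition \ref{prop:facts} (iii) and \eqref{eq:Lambda} give $\Lambda(M_i,L)=-\lambda(\eps_i,g)$. Proposition \ref{prop:facts} (ii) then gives
\[
-\lambda(\eps_i,a)\le-\lambda(\eps_i,g)\qquad(a\in A,\ i\in K).
\]
By homogeneity, $a=g+\wB e$ for some $e\in\Z^J$. By \eqref{eq:compat}, the inequality for $i\in J$ says that $e_i\ge0$. Thus $\{L\}$ is pointed at $g$.

(ii) For large $b$, the module $M(b)\hd L$ is a shift of $M(b+g(L))$. It determines $L$ by Proposition \ref{prop:facts} (i).

(iii) The vector $g(S)$ is an exponent of $X^a\{L\}$, so $g(S)=a+g(L)+\wB e$ with $e\in\N^J$. By (i) and Proposition \ref{prop:facts} (iii), we have $\lambda(\eps_i,g(S))=\lambda(\eps_i,a+g(L))$ for all $i$. Hence $e=0$ by \eqref{eq:compat}.
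\end{proof}

For $g\in\Z^K$, set $n_k=[-g_k^{\,\circ}]_+$, where $g_k^{\,\circ}$ denotes the $k$-th entry of $g$ and $k\in J$. With the vectors $g_k$ of Lemma \ref{lem:Y}, set
\[
a=g-\sum_{k\in J}n_kg_k,\qquad
E_g=X^a*Y_1^{*n_1}*\cdots*Y_r^{*n_r}.
\]
Then $\bar a=[\bar g]_+$ and $E_g$ is pointed at $g$. By Lemma \ref{lem:Y} and \eqref{eq:type}, the type of $E_g$ depends only on $Q$ and $\bar g$.

\begin{prop}\label{prop:basis}
For each $g\in\Z^K$, there exist $c\in\N^{K\setminus J}$ and a self-dual simple module $L\in\C_J$ with $g(L)=g+c$. The element $L_g=X^{-c}*\{L\}$ is independent of these choices, bar-invariant and pointed at $g$. Moreover
\begin{equation}\label{eq:tri}
E_g=L_g+\sum_{e\in\N^J\setminus\{0\}}p_{g,e}\,L_{g+\wB e}
\qquad\text{with }p_{g,e}\in v\Z[v].
\end{equation}
\end{prop}

\begin{proof}
Choose $c$ such that $a+c\in\N^K$. The element $Y_1^{*n_1}*\cdots*Y_r^{*n_r}$ is a cluster monomial, so it is the class $\{N\}$ of a self-dual simple module $N\in\C_J$. Let $L$ be the self-dual shift of $M(a+c)\hd N$. Then $g(L)=g+c$ by Proposition \ref{prop:pointed} (iii).

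Frozen modules commute with all the simple modules of $\C_J$. Together with Proposition \ref{prop:pointed} (ii), this shows that $L_g$ is independent of the choices. It also shows that $L_g$ is bar-invariant.

The element $X^c*E_g$ equals $\{M(a+c)\circ N\}$ up to a power of $v$, and it is pointed at $g+c$. Hence the head occurs in it with coefficient $1$, and every other composition factor $S$ has $g(S)=g+c+\wB e$ with $e\in\N^J\setminus\{0\}$. By Proposition \ref{prop:facts} (iv), these other factors occur with coefficients in $v\Z[v]$.

Finally, $\lambda(c,\wB e)=0$ because $\bar c=0$. We may therefore apply $X^{-c}*(\,\cdot\,)$ term by term, and we obtain \eqref{eq:tri}.
\end{proof}

Call two simple modules of $\C_J$ \emph{equivalent} if they become isomorphic, up to grading shift, after convolution with suitable frozen modules. By Propositions \ref{prop:pointed} and \ref{prop:basis}, the map $L\mapsto\overline{g(L)}$ is a bijection
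\begin{equation}\label{eq:bij}
\{\text{simple modules of }\C_J\}/\text{equivalence}\ \xrightarrow{\ \sim\ }\ \Z^J .
\end{equation}

\subsection{Independence of the ambient category}

\begin{theorem}\label{th:indep}
The type of $L_g$ depends only on $Q$ and $\bar g$. For $g,h\in\Z^K$, we have a finite expansion
\[
L_g*L_h=\sum_{e\in\N^J}m_e\,L_{g+h+\wB e},
\]
in which the coefficients $m_e\in\N[v^{\pm1}]$ depend only on $Q$, $\bar g$ and $\bar h$.
\end{theorem}

\begin{proof}
Let $c_{g,e}$ and $z_{g,e}$ be the coefficients of $X^{g+\wB e}$ in $L_g$ and in $E_g$. For $e\ne0$, equation \eqref{eq:tri} gives
\[
c_{g,e}+p_{g,e}=z_{g,e}-\sum_{\substack{f+f'=e\\ f,f'\ne0}}p_{g,f}\;c_{g+\wB f,\,f'} .
\]
We argue by induction on $\sum_je_j$, for all $g$ at once. Since $\overline{g+\wB f}=\bar g+Bf$, the right-hand side depends only on $Q$ and $\bar g$. A Laurent polynomial in $v$ is uniquely the sum of a bar-invariant one and an element of $v\Z[v]$. Hence $c_{g,e}$ and $p_{g,e}$ depend only on $Q$ and $\bar g$.

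After multiplication by a frozen monomial and a power of $v$, the element $L_g*L_h$ is the class of a module in $\C_J$. Its decomposition into composition factors gives an expansion of the stated form. Comparing the coefficients of $X^{g+h+\wB e}$ then determines the $m_e$ recursively from the type of $L_g*L_h$ and the types of the $L_{g+h+\wB f}$. By the first part and \eqref{eq:type}, these types depend only on $Q$, $\bar g$ and $\bar h$.
\end{proof}

\section{Universality of type A}

\subsection{The main theorem}

Let $\g$ be a symmetric Kac-Moody algebra, and let $w$ be an element of its Weyl group. Assume that $A_q(\n(w))$ has a seed whose exchangeable part $Q$ is acyclic. We apply Section 4 to this seed with $J=K_\ex$.

The ring $\Z[v^{\pm1}]\otimes K(\C_w)$ is generated by the cluster variables. Hence every simple module is a composition factor of a product of their modules, and $\C_J=\C_w$.

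By Theorem \ref{th:embed}, for all large $m$ the category $\C_{w_m}$ has a seed containing $Q$ as a full subquiver on a set $J'$ of exchangeable vertices. Set
\[
\mathcal D=\C_{J'}\subset\C_{w_m},
\]
and identify $J'$ with $J$. We say that simple modules $M\in\C_w$ and $M'\in\mathcal D$ \emph{correspond} if they have the same image in $\Z^J$ under \eqref{eq:bij}.

\begin{theorem}\label{th:main}
This correspondence is a bijection between the equivalence classes of simple modules of $\C_w$ and those of $\mathcal D$.

Let $M,N\in\C_w$ correspond to $M',N'\in\mathcal D$. Then there is a bijection $S\mapsto S'$ from the self-dual simple modules occurring in $M\circ N$ to those occurring in $M'\circ N'$, such that $S$ corresponds to $S'$. Moreover, there is $d\in\Z$ such that the graded multiplicities satisfy
\[
[M\circ N:S]_q=q^{d}\,[M'\circ N':S']_q\qquad\text{for all }S .
\]
\end{theorem}

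\begin{proof}
The first assertion follows from \eqref{eq:bij}, applied to both categories.

For the second, we may assume that the four modules are self-dual. Set $g=g(M)$ and $h=g(N)$. Then $\{M\circ N\}$ equals $L_g*L_h$ up to a power of $v$. Hence the composition factors of $M\circ N$ are indexed by the vectors $e$ with $m_e\ne0$. The factor indexed by $e$ has image $\bar g+\bar h+Be$ in $\Z^J$, and its graded multiplicity is $m_e$, up to a power of $v$ which does not depend on $e$.

The same description holds for $M'\circ N'$, with the same coefficients $m_e$ by Theorem \ref{th:indep}. The two families of multiplicities lie in $\Z[q^{\pm1}]$, so their common ratio is an integral power of $q$.
\end{proof}

\begin{corollary}
With the notation above, $M\circ N$ and $M'\circ N'$ have the same length. In particular, $M$ is real if and only if $M'$ is real. If $M$ is real, then
\[
\Lambda(M,N)+\Lambda(N,M)=\Lambda(M',N')+\Lambda(N',M').
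\]
\end{corollary}

\begin{proof}
The first two assertions are immediate. By \cite[Corollary 4.2.4]{KKKO18}, half of $\Lambda(M,N)+\Lambda(N,M)$ is the difference between the largest and the smallest power of $q$ in the graded multiplicities of $M\circ N$. This gives the last assertion.
\end{proof}

\begin{corollary}
Let $\g$ be an indecomposable symmetric Kac-Moody algebra of infinite type and rank $r$. Let $c$ be a Coxeter element, and set
\[
m=6\sum_{i<j}|a_{ij}|+r+3 .
\]
Then the multiplication table of the upper global basis of $A_q(\n(c^2))$ occurs, in the sense of Theorem \ref{th:main}, in that of the algebra of quantum $4\times(m+1)$ matrices.
\end{corollary}

\begin{proof}
Write $c=s_1\cdots s_r$. The expression $s_1\cdots s_rs_1\cdots s_r$ is reduced by \cite{Sp09}. By \eqref{eq:GLS}, the exchangeable part of its initial seed has $|a_{ij}|$ arrows $i\to j$ for $i<j$. This quiver is acyclic and has no isolated vertices, so Theorems \ref{th:embed} and \ref{th:main} apply. The self-dual simple modules give the upper global basis by \cite[Theorem 2.1.4]{KKKO18}.
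\end{proof}

\subsection{Limits of the theorem}

\begin{remark}\label{rem:limits}
Some hypothesis on $Q$ is necessary in Theorem \ref{th:embed}. The quiver $G_m$ has a reddening sequence. By a theorem of Muller (\cite{Mu16}), this property is preserved by mutations and by passing to full subquivers. Hence the Markov quiver, which has no reddening sequence, is not a reduction of any $G_m$.

The number four cannot be lowered to two, since every $\Gr(2,n)$ has finite cluster type. We do not know whether the Grassmannians $\Gr(3,n)$ suffice. Nor do we know whether Theorem \ref{th:main} holds for all $w$, even if arbitrary Weyl group elements of type $A$ are allowed in place of $w_m$.
\end{remark}

\end{document}
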